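\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tw}{\tilde w}
\newcommand{\tI}{\tilde I}
\numberwithin{equation}{section}

\title{Evaporating Schwarzschild de Sitter black holes,\\ the future boundary and the Page curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the entanglement entropy of radiation at the future boundary of an evaporating Schwarzschild de Sitter black hole, for any mass below the Nariai value and in four or more dimensions. We use the 2-dim model that Goswami and Narayan, arXiv:2312.05904, applied to small black holes on a fixed background. We include backreaction, with error estimates, in an exactly pure state that is regular at both horizons. The island rule then reduces to a minimal cut formula for unions of intervals. We locate the dominant quantum extremal surfaces and show that no other semiclassical saddle with a bounded number of endpoints has lower entropy at leading order. In four dimensions the Page curve is obtained in closed form. For small black holes the Page length is parametrically shorter than previously found. Near the Nariai limit the transition occurs when the difference of the horizon radii has grown by a factor $e^{1/3}$, in every dimension.
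\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In Hawking's calculation the entropy of the radiation from a black hole keeps growing \cite{Hawking}, while unitarity requires it to turn over \cite{Page}. Semiclassical gravity reproduces the turnover once islands bounded by quantum extremal surfaces are included \cite{EW,Penington,AEMM,AMMZ}. The island rule follows from replica wormholes in simple models \cite{PSSY,AHMST}. Elsewhere, including here, it is an assumption (see \cite{Raju} for a critical account).

A black hole in de Sitter space has two horizons at different temperatures, and so is not in equilibrium. Islands for regions at the future boundary $I^+$ have been studied in $dS_2$ JT gravity, which describes the Nariai limit where the temperatures coincide \cite{CGM,HJS,Multiverse,Svesko}. Goswami and Narayan treated the opposite limit of a small black hole, first with the radiation collected in the static patch \cite{GN1} (see also \cite{YJ,RSG}) and then at $I^+$ \cite{GN2}. In \cite{GN2} they found an island just inside the horizon and an entropy saturating at twice the black hole entropy. They kept the geometry fixed and assumed the state to be approximately pure.

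Backreaction has since been analysed by Shi, Turiaci and Wu near the Nariai limit \cite{STW}, and by Easson for general masses in an adiabatic approximation \cite{Easson}. Easson gives a thermodynamic estimate of the Page curve and leaves the extremization in the backreacted geometry open.

In this paper we carry out that extremization for regions at $I^+$, in the 2-dim model of \cite{GN2} extended to all masses and dimensions. Let $t$ be the length coordinate along $I^+$, and let $\kappa_S(t),\kappa_D(t)$ be the surface gravities of the black hole and cosmological horizons. For $R=[t_1,t_2]\cup\dots\cup[t_{2n-1},t_{2n}]$ we find
\be\label{main}
S(R)=\min_{\tI}\Big[\sum_{t_j\in\pa\tI}S_{BH}(t_j)+\int_{R\ominus\tI}s\,dt\Big]+O\Big(c\log\frac{S_{dS}}{c}\Big),\qquad s=\frac{c}{12}(\kappa_S+\kappa_D).
\ee
Here $c$ is the matter central charge, $S_{dS}$ is the entropy of empty de Sitter space and $\ominus$ is the symmetric difference. The set $\tI$ runs over unions of disjoint intervals $[t_{2i-1},t_{2j}]$, including the empty set. The entropy of $R=[-t,t]$ therefore rises and then falls. For small black holes the turnover comes earlier than in \cite{GN2}, by a factor of order the ratio of the horizon radii. The island boundary lies behind the horizon at a depth of order $G_Nc$ rather than $(G_Nc)^2$.

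The form of (\ref{main}) is that of the ``islands in the stream'' rule of Hollowood, Kumar, Legramandi and Talwar \cite{Stream}, for a black hole radiating into empty flat space. Two things are new here. The island also purifies a second stream of quanta, which comes from the cosmological horizon. And while \cite{Stream} left open whether saddles of another type could dominate, we exclude this for islands with any bounded number of endpoints in the semiclassical region.

Sec.~\ref{sec:geom} describes the model, the state and the backreacted geometry (details in App.~\ref{app:geom}). Sec.~\ref{sec:no} gives the entropy without islands. Sec.~\ref{sec:isl} constructs the islands and the Page curve, and App.~\ref{app:other} deals with all other island solutions. Sec.~\ref{sec:disc} discusses the scope of the results.

\section{Evaporating Schwarzschild de Sitter black holes $\to$ 2-dim}\label{sec:geom}

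In $d+1\ge4$ dimensions the Schwarzschild de Sitter metric is
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-1}^2,\qquad f=1-\frac{16\pi G_NM}{(d-1)\Omega_{d-1}r^{d-2}}-\frac{r^2}{l^2}.
\ee
For $M$ between zero and the Nariai mass $M_N$ it has horizons at $r_S<r_D$. We take the dilaton to be the area in entropy units, and define
\be
\Phi=\frac{\Omega_{d-1}r^{d-1}}{4G_N},\qquad w(\Phi)=\frac{d\Phi}{dr}\Big(1-\frac{r^2}{l^2}\Big),\qquad w'(\Phi)=\frac{d-2}{r}-\frac{d\,r}{l^2}.
\ee
Spherical reduction, with the 2-dim metric rescaled by $d\Phi/dr$, gives
\be\label{action}
I=\frac1{4\pi}\int d^2x\sqrt{-g}\,\big(\Phi{\cal R}+w'(\Phi)\big)+I_{CFT}[g].
\ee
For $d=3$ this is the model of \cite{GN2}, up to constant rescalings. We take the CFT to be $c\gg1$ free Dirac fermions.

The classical solutions are $ds^2=-F_Mdt^2+d\Phi^2/F_M$ with $F_M=w-4\pi M$. The zeros of $F_M$ are $\Phi_S=S_{BH}$ and $\Phi_D$, and the surface gravities are $\kappa_S=w'(\Phi_S)/2$ and $\kappa_D=-w'(\Phi_D)/2$. The function $w$ has $w''<0<w'''$, with its maximum at a value $\Phi_N$ between the horizons. Integration by parts gives
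\be\label{qless1}
2(\kappa_S^2-\kappa_D^2)=\int_{\Phi_S}^{\Phi_D}F_Mw'''\,d\Phi>0,\qquad\text{so}\qquad q\equiv\frac{\kappa_D}{\kappa_S}<1.
\ee

Now write $ds^2=-e^{2\rho}dUdV$ and put the matter in the vacuum of $U,V$. The conformal anomaly fixes its stress tensor \cite{DFU}. With $\tw=w-\frac c{12}w'$, the semiclassical equations are
\begin{gather}
\pa_U\pa_V\Phi=-\tfrac14e^{2\rho}\,\tw'(\Phi),\qquad \pa_U\pa_V\rho=-\tfrac18e^{2\rho}\,w''(\Phi),\label{eom}\\
\pa_U^2\Phi-2\pa_U\rho\,\pa_U\Phi=-2\pi T_{UU}=-\tfrac c6\big(\pa_U^2\rho-(\pa_U\rho)^2\big),\label{constraint}
\end{gather}
together with the $U\leftrightarrow V$ image of (\ref{constraint}). Our small parameter is $\eps=c/S_{dS}$, where $S_{dS}=\Phi|_{r=l}$. We write $L=\log(1/\eps)$.

\subsection{Kruskal coordinates and the matter state}

We take one cell of the Penrose diagram, periodically identified. It contains a left and a right static patch, one black hole interior and one future boundary.

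Let $x^\pm=\tau\pm\chi$ with $\chi\sim\chi+2\pi$, and put the fermions in the antiperiodic ground state of this cylinder. This state is pure and smooth. At $\tau=0$ we take time symmetric data with constant conformal factor and circumference $\ell$. The cylinder vacuum adds $-c/48\pi$ to $T_{\pm\pm}$. In terms of proper length $\zeta$, the constraints then reduce to
\be
\frac{d^2\Phi}{d\zeta^2}=\frac{w'(\Phi)}2+\frac{\pi^2c}{3\ell^2}.
\ee
We choose the periodic solution with minimum $\Phi_S(M_0)$ at $\chi=0$. For small $\eps$ the implicit function theorem lets us set $\ell$ equal to its period. These data are within $O(\eps)$ of a black hole of mass $M_0\in(0,M_N)$, and they are symmetric under the left-right reflection $\chi\to-\chi$.

Let $\Gamma$ be the timelike curve $\Phi=\Phi_N$ in the right patch. We follow the evaporation until the mass on $\Gamma$ reaches a fixed value $M_f\in(0,M_0)$, at a point $p$. We discard the futures of $p$ and of its mirror image. We also discard the neighbourhood $\Phi<\Phi_1$ of the singularity, for a fixed $\Phi_1\in(0,\Phi_S(M_f/2))$. What remains is the \emph{semiclassical region}. The constants $M_f$ and $\Phi_1$ can be arbitrarily small, but are fixed as $\eps\to0$.

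The black hole and cosmological horizons of the right patch are taken to be the two past light rays from $p$. Moving $p$ later changes them only exponentially little at earlier times. All endpoints below lie at times when the mass exceeds $M_f$ by a fixed amount.

The state is the vacuum of $\tan(x^\pm/2)$, and of any M\"obius transforms of these. We choose such transforms $U(x^-),V(x^+)$ so that the right black hole horizon is $U=0$, the right cosmological horizon is $V=0$, and the reflection acts as $U\leftrightarrow-1/V$. In the right patch, outgoing rays have constant $U$ and ingoing rays have constant $V$. The future boundary has $U<0<V$, and the black hole interior has $V<0<U$. In both regions we use
\be
\sigma_-=-\log|U|,\qquad \sigma_+=-\log|V|,\qquad e^{2\hat\rho}=e^{2\rho}|UV|,\qquad \cG=\Phi+\frac c6\hat\rho .
\ee

\subsection{The backreacted geometry}

Let $t$ be length along $I^+$ in the metric $ds^2/|(\nabla\Phi)^2|$, measured from the midpoint. Classically this is the Schwarzschild coordinate, and the variable of \cite{GN2} is $X=\kappa_Dt$. Define $M(t)=M(-t)$ by
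\be\label{Mdot}
\frac{dM}{dt}=-\frac{c}{48\pi}(\kappa_S^2-\kappa_D^2)\quad(t>0),\qquad M(0)=M_0.
\ee
This is the familiar two-temperature flux \cite{MU,Easson}. We write $S_{BH}(t)$, $\kappa_S(t)$ and so on for the values at mass $M(t)$. We also set $t_0=KlL$, where $K$ is a sufficiently large constant. App.~\ref{app:geom} derives the following two statements from (\ref{eom}) and (\ref{constraint}).

First, along $I^+$ the null coordinates $\sigma_\pm(t)$ obey
\be\label{rates}
\frac{d\sigma_-}{dt}=\kappa_S(t),\qquad\frac{d\sigma_+}{dt}=\kappa_D(t)\qquad(t>0),
\ee
with relative error $O(\eps+e^{-kt})$ for a constant $k>0$. The two rates are exchanged for $t<0$.

Second, consider a point $a$ inside the black hole. Define its time $t_a$ by $\sigma_+(t_a)=\sigma_+(a)$. Define its depth by $Y=\Phi_H-\Phi(a)$, where $\Phi_H$ is the value at which the same ingoing ray crosses the horizon. If $t_a\ge t_0$ and $Y=O(c)$, then $\Phi_H=S_{BH}(t_a)+O(c)$. With relative error $O(\eps)$,
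\be\label{depth}
Y=B\,e^{\sigma_-(t_a)-\sigma_-(a)},\qquad B=\lim_{\Phi\to\Phi_S}|\Phi-\Phi_S|\exp\Big(2\kappa_S\,{\rm P}\!\!\int_\Phi^\infty\frac{d\Phi'}{F_M}\Big),
\ee
and $e^{2\hat\rho}=2Y/\kappa_D$. With error $O(\eps c)$,
\be\label{grad}
\frac{\pa\cG}{\pa\sigma_-}=Y-\frac c{12},\qquad \frac{\pa\cG}{\pa\sigma_+}=\frac1q\Big[\frac c{24}(1+q^2)-Y\Big].
\ee
The constant $B$ is of order $S_{dS}$. For $d=3$ it is $\frac{2\pi r_S}{G_N}(r_D-r_S)^{1/q}(2r_S+r_D)^{1-1/q}$.

\section{Entanglement entropy: no island}\label{sec:no}

Label the endpoints of a union of intervals by signs $e_i=\pm1$ that alternate around the Cauchy slice. The vacuum entropy of free fermions is \cite{CFH}
\be\label{CFH}
S_{matter}=\frac c6\sum_i\rho_i-\frac c6\sum_{i<j}e_ie_j\log\big|(U_i-U_j)(V_i-V_j)\big|,
\ee
plus a cutoff term at each endpoint. Suppose every endpoint lies on $I^+$ or inside the black hole. Since $\sum_ie_i=0$, (\ref{CFH}) becomes
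\be\label{CFHsigma}
S_{matter}=\frac c6\sum_i\hat\rho_i-\frac c6\sum_\pm\sum_{i<j}e_ie_j\log2h_{ij}\Big(\frac{\sigma_\pm^i-\sigma_\pm^j}2\Big).
\ee
Here $h_{ij}=|\sinh|$ for two points in the same region, and $h_{ij}=\cosh$ otherwise.

At an endpoint of $R$, $\frac c6\hat\rho=\frac c{12}\log|(\nabla\Phi)^2|+O(c)$. The divergent piece and the cutoff term there are common to all saddles, and we drop them. At an island endpoint the cutoff term renormalizes the additive constant in $\Phi$. We fix that scheme by measuring $e^{2\rho}$ in units of $lS_{dS}$.

For separations bounded away from zero, $\log2h(z)=|z|+O(1)$. We also have the identity
\be\label{ext}
-\sum_{i<j}e_ie_j|\sigma^i-\sigma^j|=\int d\sigma\,\Big(\sum_{\sigma^i<\sigma}e_i\Big)^2 .
\ee
With no island, the integrand is the indicator function of $R$. Then (\ref{rates}) gives
\be\label{noisland}
S_{no}(R)=\int_Rs\,dt+O(c),\qquad s=\frac c{12}(\kappa_S+\kappa_D).
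\ee
The first term in $s$ is the Hawking radiation of the black hole. The second comes from modes that peel off the outside of the cosmological horizon. Their partners are the Gibbons-Hawking quanta that fall into the black hole.

The result of \cite{GN2} corresponds instead to $s=c\kappa_D/6$, because the cosmological Kruskal vacuum is used there for both chiralities. That state has $T_{uu}=\frac c{48\pi}(\kappa_D^2-\kappa_S^2)\ne0$ on the black hole horizon, where $u$ is the Schwarzschild retarded time. It is therefore singular on that horizon. The two values of $s$ agree only in the Nariai limit.

\section{Late time entanglement entropy with islands}\label{sec:isl}

We use the island rule \cite{AMMZ} in the form
\be\label{rule}
S(R)=\min\ \mathop{\rm ext}_I\Big[\sum_{a\in\pa I}\Phi(a)+S_{matter}(R\cup I)\Big].
\ee
As in \cite{GN2}, $R$ is treated as non-gravitating. We assume $|t_j|\ge t_0$ and $t_{j+1}-t_j\ge t_0$. This is a mild condition, since the evaporation lasts a length of order $l/\eps$. The minimum runs over islands with at most $N$ endpoints, all in the semiclassical region, for any fixed $N\ge2n$.

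\subsection{The quantum extremal surfaces}

Choose $\tI$ as in (\ref{main}). For each $t_j\in\pa\tI$, place an island endpoint $a$ inside the black hole, with $\sigma_\pm(a)$ within $O(L)$ of the values at the point $b=t_j$ of $I^+$. Going around the slice, the island endpoints appear in order of decreasing $t$, so $e_ae_b=-1$.

The other endpoints do not affect the extremization over $a$. Those at smaller $t$ have total sign zero, because $R$ and $\tI$ agree just below $t_j$. The same then holds for those at larger $t$. Their contributions to the derivatives of (\ref{CFHsigma}) thus cancel, up to $O(\eps c)$ for $K$ large.

By reflection we may take $t_j>0$. With $\delta_\pm=\sigma_\pm(a)-\sigma_\pm(b)$, the function to extremize is
\be
\cG(a)+\frac c6\log\Big(4\cosh\frac{\delta_+}2\cosh\frac{\delta_-}2\Big).
\ee
Using (\ref{grad}), its two derivatives vanish when
\be\label{QES0}
Y=\frac c6\,\frac1{1+e^{\delta_-}},\qquad Y=\frac c{24}\Big(1+q^2+2q\tanh\frac{\delta_+}2\Big).
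\ee
Set $y=\kappa_S(t_j-t_a)$. Then (\ref{rates}) and (\ref{depth}) give $\delta_+=-qy$ and $Ye^{\delta_-}=Be^{-y}$. Evaluating $q$ and $B$ at $t_j$ costs a relative error $O(\eps L^2)$. So (\ref{QES0}) becomes
\be\label{QES}
Y=\frac c{24}\Big(1+q^2-2q\tanh\frac{qy}2\Big),\qquad Be^{-y}=\frac c6-Y .
\ee

The first equation places $Y$ between $\frac c{24}(1-q)^2$ and $\frac c{24}(1+q)^2$, strictly inside $(0,c/6)$. In the second, the left side decreases from $\infty$ to $0$ as $y$ grows, while the right side is positive and increasing. So (\ref{QES}) has exactly one solution.

The neglected terms do not remove this solution. The equations are a fixed point problem for the pairs $(Y,Be^{-y})$, one for each $j$. The map sends a closed box in $(0,c/6)^2$ into its interior, and still does so when the errors are restored. Brouwer's theorem then gives an extremum of the full generalized entropy. Its endpoints are ordered in both $\sigma_+$ and $\sigma_-$, so they lie on a Cauchy slice together with $R$.

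As $\eps\to0$ at fixed $q$, the solution is
\be\label{location}
Y=\frac c{24}\Big(1-\frac{\kappa_D}{\kappa_S}\Big)^2,\qquad t_j-t_a=\frac1{\kappa_S}\log\frac{24B}{c\,(3-q)(1+q)}.
\ee
The second expression is the scrambling time. In four dimensions the first says that the island boundary lies a radial distance $G_Nc(1-q)^2/48\pi r_S$ behind the event horizon.

For $q\to0$, (\ref{QES0}) gives $U_a=-U_b/3$, as for evaporation into flat space \cite{Stream}. For $q=1$, the first equation of (\ref{QES}) gives $Y=O(c^2/B)$. A depth of order $(G_Nc)^2$, as in \cite{GN2}, thus belongs to the equal temperature case. Unequal temperatures for an $AdS_2$ black hole coupled to a bath were studied in \cite{CFHMR}.

It remains to evaluate the entropy. Each island endpoint has $\Phi(a)=S_{BH}(t_j)+O(cL)$ and $\hat\rho=O(L)$. For each chirality, the integrand of (\ref{ext}) is the indicator function of $R\ominus\tI$, up to shifts $O(L)$ of the endpoints. Hence
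\be\label{cut}
S_{gen}=C(\tI)+O(cL),\qquad C(\tI)\equiv\sum_{t\in\pa\tI}S_{BH}(t)+\int_{R\ominus\tI}s\,dt .
\ee
Both terms of $s$ are removed on $R\cap\tI$. The island contains the partners of the Hawking quanta in $R$, and also the Gibbons-Hawking quanta whose partners lie in $R$.

App.~\ref{app:other} shows that every extremum in (\ref{rule}) has $S_{gen}\ge\min C(\tI)-O(cL)$. Together with (\ref{cut}), this establishes (\ref{main}).

\subsection{The Page curve}

For $R=[-t,t]$, (\ref{main}) reads
\be\label{pagecurve}
S(R)=2\min\{\Sigma(t),\,S_{BH}(t)\}+O(cL),\qquad\Sigma(t)=\int_0^ts\,dt'.
\ee
The first law and (\ref{Mdot}) give
\be\label{Sdot}
\frac{dS_{BH}}{dt}=-\frac{1-q}2\,s\qquad(t>0).
\ee
So $\Sigma$ increases, $S_{BH}$ decreases, and there is a single transition, at a length $t_P$. Since $0<q<1$, we have $\Sigma>2(S_{BH}(0)-S_{BH})$. The black hole therefore retains more than $2/3$ of its initial entropy at $t_P$.

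In four dimensions let $x=r_S/r_D$, with initial value $x_0$. Then $r_D^2(1+x+x^2)=l^2$, and
\be
S_{BH}=\frac{S_{dS}\,x^2}{1+x+x^2},\qquad q=\frac{x(2+x)}{1+2x},\qquad s=\frac{c\,(1-x)(1+4x+x^2)}{24\,l\,x\sqrt{1+x+x^2}}.
\ee
Equation (\ref{Sdot}) gives $d\Sigma=-S_{dS}H'(x)\,dx$, where
\be
H'(x)=\frac{2x(2+x)(1+2x)}{(1-x^2)(1+x+x^2)^2}=\frac2{1-x^2}-\frac{2(1-x^2)}{(1+x+x^2)^2}.
\ee
Integrating, the Page curve at leading order is
\be\label{closed}
S(R)=2S_{dS}\min\Big\{H(x_0)-H(x),\ \frac{x^2}{1+x+x^2}\Big\},\quad H(x)=\log\frac{1+x}{1-x}-\frac{2x}{1+x+x^2}.
\ee
The corresponding length is $t=S_{dS}\int_x^{x_0}H'dx/s$.

For small black holes, $H\simeq2x^2$ and $t\simeq32\,lS_{dS}(x_0^3-x^3)/c$. The transition is at $x^2=\frac23x_0^2$. In terms of the initial radius and entropy,
\be
t_P=\Big[1-\Big(\frac23\Big)^{3/2}\Big]t_{evap},\qquad t_{evap}=\frac{32\,r_SS_{BH}}c .
\ee
The value $X_{Page}=6S_{BH}/c$ of \cite{GN2} corresponds to $t=6lS_{BH}/c$. This exceeds the lifetime $t_{evap}$ by the large factor $3l/16r_S$.

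Near the Nariai limit we can work in any dimension. Let $\Delta=(\Phi_D-\Phi_S)/2\ll\Phi_N$, so that $\kappa_S\simeq\kappa_D\simeq|w''|\Delta/2$. Then (\ref{qless1}) gives $1-q\simeq2w'''\Delta/3|w''|$.

Now $|w''|\propto(d-2)r^{-d}+d\,r^{2-d}/l^2$, and the two terms are equal at $\Phi_N$. There $d\log|w''|/d\log r=1-d$, so $w'''=|w''|/\Phi_N$. Equation (\ref{Sdot}) becomes $d\Sigma\simeq3\Phi_N\,d\Delta/\Delta$. Setting $\Sigma=S_{BH}\simeq\Phi_N$ gives
\be\label{e13}
\frac{(r_D-r_S)_{t_P}}{(r_D-r_S)_{0}}\ \longrightarrow\ e^{1/3}\qquad\text{as }M_0\to M_N,
\ee
for every $d\ge3$. For $d=3$ this also follows directly from (\ref{closed}).

\section{Discussion}\label{sec:disc}

The qualitative picture of \cite{GN2} survives: a long enough interval at the future boundary has an island, bounded just behind the black hole horizon. It now holds for all masses and dimensions, in a pure state, and the entropy falls after the transition. The growth rate, the Page length and the position of the island all change.

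Backreaction matters even for the position. Dropping the shrinking of the horizon from (\ref{grad}) would give $Y=\frac c{12}(1-q)$ in place of (\ref{location}). The correct depth has a simple meaning: $\kappa_SY=dS_{BH}/dt+\frac c{12}(\kappa_S-\kappa_D)$ is the rate at which the black hole produces entropy as it exchanges radiation with its surroundings.

Equation (\ref{main}) is the minimal cut through a chain laid along $I^+$, with bond entropy $S_{BH}(t)$ and external legs of entropy $s$ per unit length. The cosmological horizon sets part of the density $s$, but its area never appears as a cut. App.~\ref{app:outside} gives the reason: no spacelike separated extremal surface lies in the past of $I^+$.

These results have several limitations.
\begin{itemize}
\item They are derived within the model (\ref{action}), which omits greybody factors and higher partial waves. We have not shown that numbers such as $e^{1/3}$ survive their inclusion.
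\item The island rule is assumed, for real and spherically symmetric surfaces.
\item The error estimates hold at fixed $M_0$, $M_f$, $\Phi_1$ and $N$. The small mass and Nariai limits are taken after $\eps\to0$.
\item Nothing is claimed about surfaces near the singularity, or about the end of the evaporation.
\end{itemize}
Greybody factors would mix the two streams in (\ref{noisland}), and are the natural next step.

\appendix

\section{Details: the backreacted geometry}\label{app:geom}

Slow evaporation has long been treated by quasistationary methods \cite{Bardeen}. Here we need the errors to stay small for times of order $1/\eps$, which follows from the redshift at the two horizons.

We set $l=S_{dS}=1$, so that $c=\eps$. This is allowed because the field equations are invariant under a common rescaling of $\Phi$, $w$, $c$ and $e^{2\rho}$. We write $A\asymp A'$ when $A/A'$ is bounded above and below by positive constants. By reflection it is enough to treat the right side.

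\subsection{Exact transport equations}

Define $F=(\nabla\Phi)^2=-4e^{-2\rho}\pa_U\Phi\,\pa_V\Phi$, the mass function $4\pi\cM=\tw-F$, and
\be
\theta=\frac{2\pi T_{UU}}{(\pa_U\Phi)^2},\qquad\beta=\frac{\pa_U\rho}{\pa_U\Phi},\qquad Z=U\pa_U\Phi,\qquad\cD=-2e^{-2\rho}\pa_U\Phi\,\pa_V .
\ee
A bar denotes $U\leftrightarrow V$, and each transport equation below has a barred partner. The operator $\cD$ acts along outgoing rays, with $\cD\Phi=F/2$.

Equations (\ref{eom}) imply $\pa_V(2\pi T_{UU})=-\frac c{48}e^{2\rho}w'''\pa_U\Phi$. Direct differentiation then gives
\be\label{damp}
\cD\log|\pa_U\Phi|=\frac{\tw'}2,\qquad\cD\theta=-\tw'\theta+\frac c{24}w''',\qquad\cD\beta=-\frac{\tw'}2\beta+\frac{w''}4 .
\ee
Using the constraints as well, we have along outgoing rays
\be\label{carry}
\begin{aligned}
4\pi\frac{d\cM}{d\Phi}&=F\bar\theta,&\qquad\frac{d(F^2\theta)}{d\Phi}&=-2\bar\theta\,F^2\theta+\frac c{12}Fw''',\\
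\frac{d(F/Z)}{d\Phi}&=-\bar\theta\,\frac FZ,&\frac{d(F\beta)}{d\Phi}&=-\bar\theta\,F\beta+\frac{w''}2 .
\end{aligned}
\ee
The products $F^2\theta$, $F\beta$ and $F/Z$ are regular where $\pa_U\Phi=0$. Along ingoing rays,
\be\label{Zeq}
\frac{dZ}{d\Phi}=1+(2\beta-\theta)Z,\qquad\frac{d(\cD v)}{d\Phi}=-\theta\,\cD v,
\ee
for any function $v(V)$.

The vector $\cD-\bar\cD$ is tangent to curves of constant $\Phi$ and has norm squared $-F$. It is $d/dt$ on $I^+$, and we use it to define a time on $\Gamma$ as well. We label outgoing rays by the time $u$, and ingoing rays by the time $v$, at which they cross $\Gamma$. Then $\cD v=1$ on $\Gamma$. On any curve of constant $\Phi$,
\be\label{kodama}
\frac{d\cM}{dt}=\frac{F^2\bar\theta-F^2\theta}{8\pi},\qquad\frac{d\sigma_-}{dt}=\frac F{2Z},\qquad\frac{d\sigma_+}{dt}=-\frac F{2\bar Z}.
\ee

On a static background of mass $M$, the solutions that are smooth at $\Phi_S$ are
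\be\label{static}
\theta_0=\frac c{24}\,\frac{2F_Mw''-w'^2+4\kappa_S^2}{F_M^2},\qquad\beta_0=\frac{w'-2\kappa_S}{2F_M},\qquad Z_0=\frac{F_M}{2\kappa_S}.
\ee
The barred solutions, which are smooth at $\Phi_D$, follow from $\kappa_S\to-\kappa_D$.

\subsection{Estimates}

Let $\Phi_2$ be the dilaton at $r=2$. The part of $\Phi_1\le\Phi\le\Phi_2$ that is not in the future of the initial point of $\Gamma$, or of its mirror image, is compact. We call it the \emph{central zone}. There the solution is within $O(\eps)$ of the classical one, by smooth dependence on $c$.

We divide the future of the initial point of $\Gamma$ into an \emph{inner zone} $\Phi\le\Phi_N$ and an \emph{outer zone} $\Phi_N\le\Phi\le\Phi_2$. The \emph{far zone} is $\Phi\ge\Phi_2$.

\paragraph{A priori bounds.} Suppose $\cM$ stays in $[M_f/2,(M_0+M_N)/2]$, so that $F>0$ on $\Gamma$. By (\ref{damp}), $\pa_U\Phi<0$ in the inner zone and $\pa_V\Phi>0$ in the outer zone.

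Choose $\Phi_m<\Phi_N$ larger than $\Phi_S$ for this whole mass range. For $\Phi\le\Phi_m$, $\tw'$ is bounded below by a positive constant. For $\Phi_m\le\Phi\le\Phi_N$ the same is true of $F$, so an outgoing ray crosses this strip at most once, in bounded $\cD$-time. The equations for $\theta$ and $\beta$ in (\ref{damp}) are thus damped, except during a bounded time. It follows that $\theta=O(\eps)$ and $\beta=O(1)$ throughout the inner zone.

In the outer zone $\bar\cD$ points to the past, and $\tw'<0$ away from $\Gamma$. The same argument gives $\bar\theta=O(\eps)$ and $\bar\beta=O(1)$ there.

Equations (\ref{carry}) and their partners carry these bounds across $\Gamma$. In both zones, $F^2\theta$ and $F^2\bar\theta$ are $O(\eps)$, while $F\beta$ and $F\bar\beta$ are $O(1)$. So $\cM$ changes by $O(\eps)$ along any ray leaving $\Gamma$, and by $O(\eps)$ per unit time. Also $\cD v=1+O(\eps)$ in the inner zone.

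\paragraph{Approach to the static solution.} Evaluate (\ref{static}) at the local mass $\cM$. Since $F=F_\cM+O(\eps)$ and $\cD\cM=O(\eps)$, the differences $\theta-\theta_0$ and $\beta-\beta_0$ obey the damped equations (\ref{damp}) with sources $O(\eps^2)$ and $O(\eps)$. In the inner zone, therefore,
\be\label{track}
\theta-\theta_0=O(\eps\eta),\qquad\beta-\beta_0=O(\eta),\qquad\eta\equiv\eps+e^{-kv},
\ee
for some $k>0$. The barred quantities behave likewise in the outer zone.

Inserting this in (\ref{kodama}) on $\Gamma$ gives (\ref{Mdot}), with error $O(\eps\eta)$. The mass thus decreases after a transient in which it changes by $O(\eps)$. It remains in the assumed range up to $p$, which is reached in a time $O(1/\eps)$. By Gronwall's inequality it differs from $M(t)$ by $O(\eps)$. The bounds control $\rho$ and the first derivatives on finite time intervals, so the solution of the semilinear system (\ref{eom}) continues throughout both zones.

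\paragraph{The horizons.} Along an outgoing ray in the inner zone,
\be\label{DF}
\cD F=\tfrac12\big(\tw'F-F^2\bar\theta\big).
\ee
This is damped towards the past. So the past ray from $p$ has $F=O(\eps)$ and $\Phi_H=\Phi_S+O(\eps)$, at all times earlier than $p$ by at least $t_0$. Likewise the cosmological horizon lies at $\Phi_D+O(\eps)$.

We integrate (\ref{Zeq}) from $Z=0$ at $\Phi_H$. The coefficients are bounded, so $Z\asymp\Phi-\Phi_H$ and
\be\label{Zest}
\frac1Z=\frac1{\Phi-\Phi_H}+O(1).
\ee
By (\ref{track}), the regular part of $1/Z$ differs from that of $1/Z_0$ by $O(\eta)$. The same holds for $\bar Z$. Then (\ref{carry}) gives $F/Z=2\kappa_S+O(\eta)$ in the outer zone, and $F/\bar Z=-2\kappa_D+O(\eta)$ in the inner zone. These also hold on $\Gamma$.

\paragraph{The far zone.} Here $|F_M|\asymp r\Phi$ and $w'''=O(r/\Phi^2)$. Suppose that $|F|\asymp r\Phi$ and $\theta,\bar\theta=O(\eps/\Phi^2)$. Then (\ref{carry}) gives $F^2\theta,F^2\bar\theta=O(\eps r^2)$, and shows that $\cM$ changes by $O(\eps r)$. Hence $F=F_M(1+O(\eps/\Phi))$.

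For small $\eps$ this reproduces the supposition, with constants independent of those assumed. So it holds all the way to $I^+$. It follows that $F/Z$ and $F/\bar Z$ are constant along their rays, up to factors $1+O(\eps)$.

Since $\int^\infty d\Phi/F$ converges, the two rays reaching a point of $I^+$ left $\Phi=\Phi_2$ a bounded time apart. Equation (\ref{kodama}) then gives (\ref{rates}), with $t=u+O(1)$. Finally $e^{2\hat\rho}=4|Z\bar Z/F|\asymp|F|$, so $\rho\to\infty$ at $I^+$.

\subsection{Behind the horizon}

Take $v\ge t_0$, so that $\eta=O(\eps)$, and let $Y=O(c)$. Transporting the barred quantities inwards from $\Gamma$ gives, at leading order,
\be
F^2\bar\theta=\frac c6(\kappa_D^2-\kappa_S^2),\qquad\cD\rho=\frac{F\bar\beta}2=\frac{\kappa_S+\kappa_D}2,\qquad\cD\sigma_+=-\frac F{2\bar Z}=\kappa_D .
\ee
Integrating (\ref{DF}) towards the past gives $F=-\frac c{12}\kappa_S(1-q^2)+O(\eps^2)$ on the horizon. At depth $Y$ we have $Z=-Y+O(Y^2)$, and $F$ is lower by $2\kappa_SY+O(\eps^2)$.

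Since $\hat\rho=\rho-\frac12(\sigma_++\sigma_-)$, we have $\cD\hat\rho=\kappa_S/2$. The exact relations
\be\label{exactgrad}
\frac{\pa\cG}{\pa\sigma_-}=-Z\Big(1+\frac c6\beta\Big)-\frac c{12},\qquad\frac{\pa\cG}{\pa\sigma_+}=\frac{\frac12F+\frac c6\cD\hat\rho}{\cD\sigma_+},\qquad e^{2\hat\rho}=\frac{2|Z|}{\cD\sigma_+}
\ee
then give (\ref{grad}) and $e^{2\hat\rho}=2Y/\kappa_D$.

To obtain (\ref{depth}), let $r_*=-{\rm P}\!\int_{\Phi_N}^\infty d\Phi/F_M$, and write $\sigma^\Gamma_\pm$ for the values on $\Gamma$. We integrate $d\log|U|=d\Phi/Z$ from $\Gamma$ to $a$ along the ingoing ray $v$. We integrate $d\log|V|=d\Phi/\bar Z$ from $\Gamma$ to a point $b$ of $I^+$ along the outgoing ray $u$. Up to $O(\eps)$,
\be
\sigma_-(a)=\sigma^\Gamma_-(v)+2\kappa_Sr_*-\log\frac YB,\qquad\sigma_+(b)=\sigma_+^\Gamma(u)-2\kappa_Dr_* .
\ee
The point $b=t_a$ has $\sigma_+(b)=\sigma^\Gamma_+(v)$, so $u=v+2r_*$. Then $\sigma_-(t_a)=\sigma_-^\Gamma(v)+2\kappa_Sr_*$, which gives (\ref{depth}).

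We also need cruder bounds at any depth and at early times. Behind the horizon $F\le O(c)$ and $\cD\sigma_+\asymp1$. From (\ref{Zest}) and (\ref{exactgrad}),
\be\label{crude}
\frac{\pa\cG}{\pa\sigma_-}+O(c)\asymp Y,\qquad\frac{\pa\cG}{\pa\sigma_+}\le O(c),\qquad e^{2\hat\rho}\asymp Y\asymp e^{\sigma_-(t_a)-\sigma_-(a)} .
\ee
In the central zone, comparison with the classical solution gives the same bounds with $Y$ replaced by $|U/V|$, and $\Phi=S_{BH}(0)+O(|U/V|)+O(c)$.

\section{Other island solutions}\label{app:other}

Throughout this appendix $I$ is any extremum of (\ref{rule}) with at most $N$ endpoints. Constants may depend on $N$.

\subsection{Islands outside the black hole horizon}\label{app:outside}

Let $W=\exp(-6\Phi/c-\rho)$. The $V$ constraint (\ref{constraint}) is exactly equivalent to
\be\label{convex}
\pa_V^2W=\Big(\frac6c\,\pa_V\Phi\Big)^2W ,
\ee
so $W$ is convex along outgoing rays. This is a form of quantum focusing in two dimensions \cite{Wall,Franken}. The argument below adapts the causal wedge argument of \cite{EW}.

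Let $a$ be an island endpoint. List all the other endpoints of $R\cup I$ in cyclic order of increasing $V$, starting from $a$, as $V_1,V_2,\dots$. There is an odd number of them, and the quantities $z_j=1/(V_j-V_a)$ decrease with $j$. By (\ref{CFH}), extremality in $V$ requires
\be\label{tangent}
-\pa_V\log W\big|_a=z_1-(z_2-z_3)-\dots\le\frac1{V_1-V_a}.
\ee

Suppose the neighbour $V_1$ is an endpoint of $R$, and that the outgoing ray from $a$ reaches $I^+$ at $V=V_\infty$. Since $a$ is spacelike to that neighbour, $V_\infty<V_1$. Since $W\to0$ at $I^+$, convexity gives
\be
-\pa_V\log W\big|_a\ge\frac1{V_\infty-V_a}>\frac1{V_1-V_a},
\ee
which contradicts (\ref{tangent}).

So no island lies in a gap between two components of $R$. Moreover, the island endpoint next to $t_{2n}$ lies behind the right black hole horizon. By reflection, the one next to $t_1$ lies behind the left horizon. All the other island endpoints lie between these two on the slice, so every endpoint is inside the black hole. Apart from $W\to0$ at $I^+$, this argument uses no expansion in $\eps$.

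\subsection{Islands inside the black hole horizon}

Order the island endpoints $a_1,a_2,\dots$ by increasing $\sigma_+$, and hence by increasing $\sigma_-$.

\paragraph{No endpoint is too deep.} By (\ref{CFHsigma}), extremality reads
\be\label{force}
\frac{\pa\cG}{\pa\sigma_\pm}(a_i)=\frac c{12}\sum_{j\ne i}e_ie_j\coth\frac{\sigma_\pm^i-\sigma_\pm^j}2+O(c).
\ee
The sum runs over island endpoints, and the $O(c)$ collects the bounded $\tanh$ terms from $R$. The $\coth$ terms cancel when we sum over $i$.

By (\ref{crude}) and its mirror image, $\pa\cG/\pa\sigma_-\ge-O(c)$ and $\pa\cG/\pa\sigma_+\le O(c)$ everywhere inside the black hole. Both derivatives are therefore $O(c)$ at each endpoint separately. In particular $Y=O(c)$.

\paragraph{No two endpoints are too close.} It follows that each sum in (\ref{force}) is bounded. Suppose that, along a sequence of extrema, a maximal cluster of $m\ge2$ consecutive values of $\sigma_+$ or of $\sigma_-$ shrinks to a point. The terms from outside the cluster stay bounded, so the sums restricted to the cluster are bounded too.

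Multiply the $i$-th restricted sum by the displacement of $\sigma^i$ from the centre of the cluster, and add over the cluster. The result must tend to zero. But it equals
\be
\sum_{i<j}e_ie_j(\sigma^i-\sigma^j)\coth\frac{\sigma^i-\sigma^j}2\ \longrightarrow\ \Big(\sum_ie_i\Big)^2-m\le-2 ,
\ee
since the signs alternate. So all separations are bounded below by a positive constant.

\paragraph{No endpoint is too near the horizon.} Let $t_i^*=\max(t_{a_i},t_0)$ and $Y_i^*=Be^{\sigma_-(t_i^*)-\sigma_-(a_i)}$. When $Y_i^*=O(c)$, it is the depth reached at time $t_i^*$ by the outgoing ray through $a_i$. Call the coordinate of that point $V^*<0$.

Suppose $Y_i^*\le\delta c$ for a small constant $\delta$. Since $(1+q^2)/4q=\frac12+(1-q)^2/4q$, (\ref{grad}) gives at that point
\be
-\pa_V\log W=\frac1{|V^*|}\Big(\frac6c\,\frac{\pa\cG}{\pa\sigma_+}+\frac12\Big)\ge\frac{1+\gamma}{|V^*|}
\ee
for a constant $\gamma>0$. The tangent to $W$ at $V^*$ therefore vanishes no later than $\gamma V^*/(1+\gamma)$. By convexity the tangent at $a_i$ vanishes no later than this either.

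Then (\ref{tangent}) gives $V_1\le\gamma V^*/(1+\gamma)<0$. So the neighbour of $a_i$ is not on $I^+$. It is another island endpoint $a_{i+1}$, with $t_{i+1}^*\le t_i^*+O(1)$. It has larger $\sigma_-$ than $a_i$, so $Y_{i+1}^*\le AY_i^*$ for a constant $A\ge1$.

If $Y_i^*\le\delta A^{-N}c$, we could repeat this step $N$ times and obtain more than $N$ endpoints. Hence $Y_i^*>\delta A^{-N}c$ for every $i$. The mirror statement holds for the left horizon.

\paragraph{The lower bound.} An endpoint with $t_a\ge t_0$ now has $Y\asymp c$. Therefore
\be
\sigma_\pm(a)=\sigma_\pm(t_a)+O(L),\qquad\Phi(a)=S_{BH}(t_a)+O(cL),\qquad\hat\rho(a)=O(L).
\ee
The mirror statement holds for late endpoints on the left. Any remaining endpoint has $\sigma_\pm=O(L)$, by the previous step and its mirror image. By (\ref{crude}) it obeys the same three relations with $t_a$ replaced by $0$.

Since the separations are bounded below, (\ref{CFHsigma}) and (\ref{ext}) give $S_{gen}=C(\tI)+O(cL)$. Here $\tI\subset I^+$ is the set bounded by these times, which need not be endpoints of $R$.

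Finally, $|dS_{BH}/dt|<s$ by (\ref{Sdot}). So moving an endpoint of $\tI$ in a direction that shrinks $R\ominus\tI$ always lowers $C$, as does removing two endpoints that meet. Such a move is possible unless each left endpoint of $\tI$ is a left endpoint of $R$, and each right endpoint is a right endpoint of $R$. The minimum of $C$ over all $\tI$ is thus attained on one of the sets in (\ref{main}). This is the bound used in Sec.~\ref{sec:isl}.

\begin{thebibliography}{99}\small
\bibitem{Hawking} S.~W.~Hawking, Phys.\ Rev.\ D {\bf14}, 2460 (1976).
\bibitem{Page} D.~N.~Page, ``Information in black hole radiation,'' arXiv:hep-th/9306083.
\bibitem{EW} N.~Engelhardt and A.~C.~Wall, ``Quantum extremal surfaces: holographic entanglement entropy beyond the classical regime,'' arXiv:1408.3203.
\bibitem{Penington} G.~Penington, ``Entanglement wedge reconstruction and the information paradox,'' arXiv:1905.08255.
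\bibitem{AEMM} A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, ``The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole,'' arXiv:1905.08762.
\bibitem{AMMZ} A.~Almheiri, R.~Mahajan, J.~Maldacena and Y.~Zhao, ``The Page curve of Hawking radiation from semiclassical geometry,'' arXiv:1908.10996.
\bibitem{PSSY} G.~Penington, S.~H.~Shenker, D.~Stanford and Z.~Yang, ``Replica wormholes and the black hole interior,'' arXiv:1911.11977.
\bibitem{AHMST} A.~Almheiri, T.~Hartman, J.~Maldacena, E.~Shaghoulian and A.~Tajdini, ``Replica wormholes and the entropy of Hawking radiation,'' arXiv:1911.12333.
\bibitem{Raju} S.~Raju, ``Lessons from the information paradox,'' arXiv:2012.05770.
\bibitem{CGM} Y.~Chen, V.~Gorbenko and J.~Maldacena, ``Bra-ket wormholes in gravitationally prepared states,'' arXiv:2007.16091.
\bibitem{HJS} T.~Hartman, Y.~Jiang and E.~Shaghoulian, ``Islands in cosmology,'' arXiv:2008.01022.
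\bibitem{Multiverse} S.~E.~Aguilar-Gutierrez, A.~Chatwin-Davies, T.~Hertog, N.~Pinzani-Fokeeva and B.~Robinson, ``Islands in multiverse models,'' arXiv:2108.01278.
\bibitem{Svesko} A.~Svesko, E.~Verheijden, E.~P.~Verlinde and M.~R.~Visser, ``Quasi-local energy and microcanonical entropy in two-dimensional nearly de Sitter gravity,'' arXiv:2203.00700.
\bibitem{GN1} K.~Goswami and K.~Narayan, ``Small Schwarzschild de Sitter black holes, quantum extremal surfaces and islands,'' arXiv:2207.10724.
\bibitem{YJ} G.~Yadav and N.~Joshi, ``Cosmological and black hole islands in multi-event horizon spacetimes,'' arXiv:2210.00331.
\bibitem{RSG} A.~Roy Chowdhury, A.~Saha and S.~Gangopadhyay, ``Mutual information of subsystems and the Page curve for the Schwarzschild-de Sitter black hole,'' arXiv:2303.14062.
\bibitem{GN2} K.~Goswami and K.~Narayan, ``Small Schwarzschild de Sitter black holes, the future boundary and islands,'' JHEP {\bf05}, 016 (2024), arXiv:2312.05904.
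\bibitem{STW} X.~Shi, G.~J.~Turiaci and C.-H.~Wu, ``The fate of nucleated black holes in de Sitter quantum gravity,'' arXiv:2605.03015.
\bibitem{Easson} D.~A.~Easson, ``The fate of Schwarzschild-de Sitter black holes: nonequilibrium evaporation,'' arXiv:2511.11873.
\bibitem{Stream} T.~J.~Hollowood, S.~P.~Kumar, A.~Legramandi and N.~Talwar, ``Islands in the stream of Hawking radiation,'' arXiv:2104.00052.
\bibitem{DFU} P.~C.~W.~Davies, S.~A.~Fulling and W.~G.~Unruh, Phys.\ Rev.\ D {\bf13}, 2720 (1976).
\bibitem{MU} D.~Markovi\'c and W.~G.~Unruh, Phys.\ Rev.\ D {\bf43}, 332 (1991).
\bibitem{CFH} H.~Casini, C.~D.~Fosco and M.~Huerta, ``Entanglement and alpha entropies for a massive Dirac field in two dimensions,'' arXiv:cond-mat/0505563.
\bibitem{CFHMR} H.~Z.~Chen, Z.~Fisher, J.~Hernandez, R.~C.~Myers and S.-M.~Ruan, ``Evaporating black holes coupled to a thermal bath,'' arXiv:2007.11658.
\bibitem{Bardeen} J.~M.~Bardeen, Phys.\ Rev.\ Lett.\ {\bf46}, 382 (1981).
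\bibitem{Wall} A.~C.~Wall, ``Testing the generalized second law in 1+1 dimensional conformal vacua: an argument for the causal horizon,'' arXiv:1105.3520.
\bibitem{Franken} V.~Franken, S.~Kaya, F.~Rondeau, A.~Shahbazi-Moghaddam and P.~Tran, ``Tests of restricted quantum focusing and a new CFT bound,'' arXiv:2510.13961.
\end{thebibliography}

\end{document}
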